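\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cy}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ds}{(-\Delta)^s}

\begin{document}

\title[Fractional unique continuation beyond the Lebesgue scale]{Strong Unique Continuation for Fractional Schr\"odinger Operators Beyond the Lebesgue Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong unique continuation for $\Ds u=Vu$, $0<s<1$, in every dimension $n\ge1$. The potential may be the sum of a Hardy potential of arbitrary size and a term which is small in the form sense (if $2s\ge n-2$) or in a Morrey space (if $2s<n-2$). We also obtain unique continuation from sets of positive measure for all $s$. Counterexamples identify the admissible Lebesgue classes exactly, and show that for $2s\le n-3$ strong unique continuation fails for complex potentials in the Kato class. The last example includes the Laplacian in dimensions $n\ge5$.
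\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a function $u$ \emph{flat} at $x_0$ if $\int_{B_r(x_0)}|u|^2=O(r^N)$ as $r\to0$, for every $N$. An equation has the strong unique continuation property if its only solution that is flat at a point is zero. For $-\Delta u=Vu$ and $n\ge3$, Jerison and Kenig \cite{JK} proved this when $V\in L^{n/2}_{\rm loc}$. Larger classes with the same scaling followed. Stein \cite[Appendix]{JK} allowed a small norm in $L^{n/2,\infty}$. Chanillo and Sawyer \cite{CS} allowed a small Morrey norm with exponent $p>\frac{n-1}2$, and the threshold was lowered to $\frac{n-2}2$ in \cite{W1,RV}. Unique continuation is known for the Kato class when $n\le3$ \cite{Sa}, and for potentials of small form bound when $n=3$ \cite{KS}. Whether such conditions suffice in all dimensions is a long-standing question; see \cite{Si,KS}.

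We are concerned with the nonlocal equation
\begin{equation}\label{eq:main}
\Ds u=Vu,\qquad u\in H^s(\R^n),\qquad 0<s<1 .
\end{equation}
Functions are complex valued. A solution in an open set $\Omega$ is required to satisfy $Vu\in L^1_{\rm loc}(\Omega)$ and \eqref{eq:main} in $\mathcal D'(\Omega)$.

The first strong unique continuation theorems for \eqref{eq:main} used the Caffarelli--Silvestre extension \cite{FF,Ru,GFR}. Without structure or smoothness of $V$, they need $s\ge\frac12$ for a Hardy bound $|V|\le K|x|^{-2s}$, and $s\ge\frac14$ for bounded $V$. The restriction $s\ge\frac14$ also appears in unique continuation from sets of positive measure \cite{GRSU}, and in its recent applications \cite{UZ,HL}. Seo \cite{Seo} treated Morrey potentials for solutions vanishing on an open set. The closest result to ours is due to Prasad \cite{Pr}, who proved strong unique continuation for $V\in L^{n/2s}_{\rm loc}$, $n\ge3$ and all $0<s<1$.

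To state our results, let $B$ be a ball and put
\[
\|W\|_{\mathcal F(B)}:=\sup_{0\ne\phi\in C_c^\infty(B)}\frac{\int|W||\phi|^2}{\|(-\Delta)^{s/2}\phi\|_{L^2}^2},
\qquad
\|W\|_{\mathcal M^p(B)}:=\sup_{x,r}\,r^{2s-\frac np}\|W\|_{L^p(B\cap B_r(x))}.
\]
Set
\[
[W]_B:=\begin{cases}\|W\|_{\mathcal F(B)}&\text{if }2s\ge n-2,\\
\|W\|_{\mathcal M^p(B)}&\text{if }2s<n-2,\end{cases}
\]
where in the second case we fix any $p$ with $\frac{n-2}{2s}<p\le\frac n{2s}$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<s<1$. There is $\eps_0=\eps_0(n,s,p)>0$ with the following property. Suppose that, on a ball $B$ centred at $x_0$,
\[
|V|\le K|x-x_0|^{-2s}+W,\qquad W\ge0,\qquad [W]_B\le\eps_0,
\]
where $K<\infty$ is arbitrary. If $u$ solves \eqref{eq:main} in $B\setminus\{x_0\}$ and is flat at $x_0$, then $u\equiv0$ in $\R^n$.
\end{theorem}

If $2s<n$, then $[W]_B\lesssim\|W\|_{L^{n/2s,\infty}(B)}$ for a suitable $p$. So Theorem~\ref{thm:main} contains the theorem of \cite{Pr}, and extends it to $n=1,2$, to weak-type and Morrey potentials, and to large Hardy potentials. For $n\le2$, and for $n=3$ with $s\ge\frac12$, it covers every infinitesimally form-bounded potential.

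\begin{theorem}\label{thm:meas}
Let $n\ge1$ and $0<s<1$. Suppose that almost every point of an open set $\Omega$ is the centre of a ball $B\subset\Omega$ with $[V]_B\le\eps_0$. If $u$ solves \eqref{eq:main} in $\Omega$ and vanishes on a subset of $\Omega$ of positive measure, then $u\equiv0$ in $\R^n$.
\end{theorem}

This removes the restriction on $s$ from the single-measurement theorem of \cite{GRSU}; see Corollary~\ref{cor:cal}. In the opposite direction we prove the following. For $2s<n$, the Kato class consists of those $V$ with
\[
\lim_{r\to0}\ \sup_x\int_{B_r(x)}|x-y|^{2s-n}|V(y)|\,dy=0.
\]

\begin{theorem}\label{thm:counter}
In each case below there is a solution $u\in H^s(\R^n)$ of $\Ds u=Vu$ in $B_1$ which is $O(|x|^N)$ for every $N$ and does not vanish identically in any neighbourhood of $0$.
\begin{enumerate}
\item[(a)] Let $0<s<1$ and $2s<n$, and let $\gamma$ be a positive function with $\gamma(r)\to\infty$ as $r\to0$. Then $V$ can be taken real, with $V\in L^{n/2s,\infty}$ and $|V|\le\gamma(|x|)|x|^{-2s}$.
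\item[(b)] Let $n=2s=1$. Then $V$ can be taken real and in $L^1$.
\item[(c)] Let $0<s\le1$ and $2s\le n-3$. Then $V$ can be taken complex valued and in the Kato class. In particular $\|V\|_{\mathcal F(B_r)}\to0$ as $r\to0$.
\end{enumerate}
\end{theorem}

By (a), the smallness of $W$ in Theorem~\ref{thm:main} cannot be dropped, and $K$ cannot be replaced by any function tending to infinity at $x_0$. Parts (a) and (b) are analogues of examples of Wolff \cite{W2}. They complete the picture on the Lebesgue scale.

\begin{corollary}\label{cor:Lq}
Let $n\ge1$, $0<s<1$ and $1\le q\le\infty$. Equation \eqref{eq:main} has the strong unique continuation property for all $V\in L^q_{\rm loc}$ if and only if $q\ge\frac n{2s}$ and $(n,s,q)\ne(1,\frac12,1)$. For these $q$, unique continuation from sets of positive measure holds as well.
\end{corollary}

Thus infinitesimal form-boundedness implies strong unique continuation when $2s\ge n-2$, and does not when $2s\le n-3$. We have not been able to decide the band $n-3<2s<n-2$, and we do not claim that the Morrey exponent is optimal. As far as we know, (c) is new also for $s=1$. It says nothing about real potentials or about weak unique continuation.

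\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:ideas} describes the method and Section~\ref{sec:prelim} gathers standard tools. The Carleman estimates are proved in Section~\ref{sec:carl}, and two lemmas on flatness in Section~\ref{sec:flat}. The positive results are deduced in Section~\ref{sec:proof}. Section~\ref{sec:counter} contains the counterexamples.

\medskip
\noindent\textbf{LLM Declaration.}
This manuscript was written by a large language model.

\section{Main Ideas}\label{sec:ideas}

The proof in \cite{Pr} writes $u$ as a Riesz potential plus an analytic function and shows that their Taylor polynomials cancel. We use the Mellin transform instead. On spherical harmonics of degree $k$, the operator $|x|^{2s}\Ds$ becomes multiplication by a meromorphic function $\Phi_k(\lambda)$. If $u$ and $\Ds u$ are both flat, their Mellin transforms are holomorphic in a half-plane, and the relation between them continues to the line $\Re\lambda=\mu$ for arbitrarily large $\mu$. No cutoff of $u$ is needed. When $\mu$ is a half-integer,
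\[
|\Phi_k(\lambda)|\gtrsim|k^2-\lambda^2|^s .
\]
This gives a Carleman estimate in a Hilbert space $X_\mu$ adapted to the symbol, in the spirit of \cite{HT}. The right side is at least $c\mu^s$, which absorbs any Hardy potential.

It remains to bound $W$ as a quadratic form on $X_\mu$, uniformly in $\mu$. For $n\le2$ this follows from form-boundedness by modulation. For $n\ge3$ we decompose according to the distance from the characteristic set $k=\lambda$, following Jerison \cite{Je}. Because $s<1$, the pieces can be summed without using any cancellation.

For Theorem~\ref{thm:meas} we show that $u$ is flat at density points of its zero set, as de Figueiredo and Gossez \cite{dFG} did in the local case. The nonlocal tail need not stay bounded under blow-up. It does stay bounded modulo polynomials of fixed degree, and the equation controls the polynomial.

The counterexamples are assembled from blocks, each of which raises the order of vanishing by one. A block with small Kato norm arises from the failure of a weighted Fourier restriction inequality in $\R^{n-1}$. To produce this failure we combine a lattice with a Knapp slab, an idea from \cite{BBCRV,Du}.

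\section{Preliminaries}\label{sec:prelim}

Implicit constants depend only on $n,s,p$ unless stated otherwise. We write $\|\phi\|_{\dot H^s}=\|(-\Delta)^{s/2}\phi\|_{L^2}$. By the fractional Fefferman--Phong inequality \cite{SW},
\begin{equation}\label{eq:FP}
\|W\|_{\mathcal F(B)}\lesssim\|W\|_{\mathcal M^p(B)},\qquad 1<p\le \tfrac n{2s}.
\end{equation}
Hence $\|W\|_{\mathcal F(B)}\lesssim[W]_B$ in all cases. We take $\eps_0$ so small that $[W]_B\le\eps_0$ implies $\|W\|_{\mathcal F(B)}\le\frac12$. By approximation, the form bound and the equation may be tested with $H^s$ functions compactly supported in the relevant open set.

\subsection{The cylinder}
We identify $\R^n\setminus\{0\}$ with $\Cy=\R\times S^{n-1}$ through $x=e^t\omega$, and use the measure $dt\,d\omega=|x|^{-n}dx$. Let $\tau$ be the variable dual to $t$. Let $\Pi_k$ be the projection onto spherical harmonics of degree $k$; when $n=1$, only $k=0,1$ occur. Functions of $(\tau,k)$ act as multipliers. The spaces $H^{\pm s}(\Cy)$ are defined by $(1-\Delta_\Cy)^{\pm s/2}$, whose symbol is comparable to $(1+k+|\tau|)^{\pm s}$.

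Fix a smooth partition of unity $\eta_j(x)=\eta(2^{-j}x)$, $j\in\Z$, with $\eta\ge0$ supported in $\{\frac12<|x|<2\}$. Localization and scaling give
\begin{equation}\label{eq:loc}
\|v\|_{H^{\pm s}(\Cy)}^2\approx\sum_j\|\eta_jv\|^2_{H^{\pm s}(\Cy)},
\qquad
\|\eta_jv\|_{H^s(\Cy)}\approx2^{j(s-\frac n2)}\|\eta_jv\|_{\dot H^s}.
\end{equation}
Suppose $W\ge0$ and $[W]_{B_4}\le\eps$, and put $w:=|x|^{2s}W\one_{B_1}$. By \eqref{eq:loc},
\begin{equation}\label{eq:F}
\int_\Cy w|v|^2\lesssim\eps\|v\|^2_{H^s(\Cy)}.
\end{equation}
If $2s<n-2$, then in addition
\begin{equation}\label{eq:M}
\int_{J\times Q}w^p\lesssim\eps^ph^{n-2sp}
\end{equation}
whenever $h\le1$, $J$ is an interval of length $h$, and $Q\subset S^{n-1}$ has diameter $\lesssim h$.

\subsection{The symbol}
Let $Y$ be a spherical harmonic of degree $k$, extended homogeneously of degree zero. For $-n<\Re\lambda<0$ one has $\Ds(|x|^\lambda Y)=\Phi_k(\lambda)|x|^{\lambda-2s}Y$ away from the origin, where
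\[
\Phi_k(\lambda)=4^s\,\frac{\Gamma(\frac{k+n+\lambda}2)}{\Gamma(\frac{k+n-2s+\lambda}2)}\,
\frac{\Gamma(\frac{k+2s-\lambda}2)}{\Gamma(\frac{k-\lambda}2)} .
\]
This follows from Bochner's formula for the Fourier transform of $|x|^\lambda Y$; see \cite{DKK}. Note that $\Phi_k(\lambda)=\Phi_k(2s-n-\lambda)$.

\begin{lemma}\label{lem:symbol}
If $\Re\lambda\in\{\frac52,\frac72,\dots\}$, then $|\Phi_k(\lambda)|\gtrsim|k^2-\lambda^2|^s$.
\end{lemma}

\begin{proof}
By Stirling's formula, $|\Gamma(z+s)/\Gamma(z)|\approx|z|^s$ for $\Re z\ge\frac14$. So the first quotient is comparable to $|k+\lambda|^s$. The second quotient is $\Gamma(z+s)/\Gamma(z)$ with $z=\frac{k-\lambda}2$, and $\Re z\in\frac14+\frac12\Z$. If $\Re z>0$ we are done. Otherwise we use
\[
\frac{\Gamma(z+s)}{\Gamma(z)}=\frac{\sin\pi z}{\sin\pi(z+s)}\,\frac{\Gamma(1-z)}{\Gamma(1-s-z)} .
\]
Here $\sqrt2\,|\sin\pi z|\ge\cosh(\pi\Im z)\ge|\sin\pi(z+s)|$. The last factor is comparable to $|1-s-z|^s\ge|z|^s$.
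\end{proof}

\subsection{Spherical harmonics}
Let $n\ge3$, and let $\theta$ denote the distance between $\omega,\omega'\in S^{n-1}$. The classical bound for Jacobi polynomials \cite[Theorem~7.32.2]{Sz} shows that the kernel of $\Pi_k$ satisfies
\begin{equation}\label{eq:zonal}
|\Pi_k(\omega,\omega')|\lesssim(1+k)^{n-2}(1+k\theta)^{-\frac{n-2}2},\qquad\theta\le\tfrac\pi2 .
\end{equation}
We also need the estimate for the mass of an eigenfunction on a small ball:
\begin{equation}\label{eq:small}
\|\one_Q\Pi_k\|^2_{L^2\to L^2}\lesssim h\qquad\text{if }\operatorname{diam}Q\le h .
\end{equation}
For $h\ge(1+k)^{-1}$ see \cite{So}. For smaller $h$ it follows from \eqref{eq:zonal} with $\theta=0$.

\subsection{Energy and antilocality}

\begin{lemma}\label{lem:cacc}
Let $u\in H^s(\R^n)$, and let $\zeta\in C_c^\infty(\R^n)$ be real with $|\zeta|+r|\nabla\zeta|\lesssim1$. Then
\[
\|\zeta u\|_{\dot H^s}^2\le\Re\langle\Ds u,\zeta^2u\rangle+Cr^{-2s}\|u\|_{L^2(\supp\zeta)}\|u\|_{L^2(\R^n)} .
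\]
\end{lemma}

\begin{proof}
Expanding the Gagliardo form shows that $\|\zeta u\|_{\dot H^s}^2-\Re\langle\Ds u,\zeta^2u\rangle$ is a constant multiple of
\[
\iint\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{n+2s}}\,\Re\big(u(x)\overline{u(y)}\big)\,dx\,dy .
\]
The kernel vanishes unless $x$ or $y$ lies in $\supp\zeta$, and its integral in either variable is $O(r^{-2s})$. Apply Schur's test.
\end{proof}

\begin{lemma}[{\cite[Theorem~1.2]{GSU}}]\label{lem:anti}
If $u\in H^s(\R^n)$ and $u=\Ds u=0$ on a nonempty open set, then $u\equiv0$.
\end{lemma}

\section{Carleman Estimates}\label{sec:carl}

Let $\mu\in\{\frac52,\frac72,\dots\}$ and $\lambda=\mu+i\tau$. Put
\[
a(\tau,k):=|k^2-\lambda^2|^s,\qquad
\|v\|_{X_\mu}:=\|a^{1/2}v\|_{L^2(\Cy)},\qquad
\|g\|_{X_\mu^*}:=\|a^{-1/2}g\|_{L^2(\Cy)} .
\]
We have $|k+\lambda|\approx k+\mu+|\tau|$ and $|k-\lambda|\ge\frac12$. Moreover $|k-\lambda|\gtrsim|k+\lambda|$ when $|k-\lambda|\ge\mu/2$. Therefore
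\begin{equation}\label{eq:a}
a\gtrsim\mu^s,\qquad\mu^{-s}\lesssim\frac{a}{(1+k+|\tau|)^{2s}}\lesssim\mu^{2s}.
\end{equation}

\begin{proposition}\label{prop:carl}
Let $u\in H^s(\R^n)$, and let $f:=|x|^{2s}\Ds u$, regarded as a distribution on $\Cy$. Assume that
\begin{equation}\label{eq:allweights}
e^{-\beta t}u\in H^s(\Cy),\qquad e^{-\beta t}f\in H^{-s}(\Cy)\qquad\text{for every }\beta>s-\tfrac n2 .
\end{equation}
Then $\|e^{-\mu t}u\|_{X_\mu}\lesssim\|e^{-\mu t}f\|_{X_\mu^*}$, uniformly in $\mu$.
\end{proposition}

\begin{proof}
Let $Y$ be a real spherical harmonic of degree $k$. By \eqref{eq:allweights}, the functions
\[
\tilde u(\lambda)=\int_\Cy u\,e^{-\lambda t}Y,\qquad\tilde f(\lambda)=\int_\Cy f\,e^{-\lambda t}Y
\]
are holomorphic for $\Re\lambda>s-\frac n2$, the second integral being a duality pairing. We claim that $\tilde f=\Phi_k\tilde u$.

Suppose first that $z:=\lambda+n-2s$ satisfies $\frac n2<\Re z<n$. Let $\zeta\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and set
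\[
\phi_r(x):=(1-\zeta(x/r))|x|^{-z}Y\in H^2(\R^n).
\]
The function $\Ds\phi_1$ is bounded. Since $\zeta|x|^{-z}Y$ is integrable with compact support, $\Ds\phi_1$ equals $\Phi_k(-z)|x|^{-z-2s}Y+O(|x|^{-n-2s})$ for $|x|\ge4$. As $\Phi_k(-z)=\Phi_k(\lambda)$, scaling gives
\[
\big|\Ds\phi_r-\Phi_k(\lambda)|x|^{-\lambda-n}Y\big|\le C_{\lambda,Y}\,r^{n-\Re z}|x|^{-n-2s}\qquad(x\ne0).
\]
By \eqref{eq:allweights}, $\int|u||x|^{-n-2s}dx<\infty$. Letting $r\to0$ in the identity
\[
\int\phi_r\,\Ds u\,dx=\int u\,\Ds\phi_r\,dx
\]
therefore gives $\tilde f(\lambda)=\Phi_k(\lambda)\tilde u(\lambda)$. The claim follows by analytic continuation.

Lemma~\ref{lem:symbol} now gives $a|\tilde u|^2\lesssim a^{-1}|\tilde f|^2$ on the line $\Re\lambda=\mu$. Integrate in $\tau$, sum over an orthonormal basis of spherical harmonics, and apply Plancherel's theorem.
\end{proof}

\begin{proposition}\label{prop:weight}
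Let $w\ge0$ satisfy \eqref{eq:F}, and also \eqref{eq:M} if $2s<n-2$. Then, uniformly in $\mu$,
\[
\int_\Cy w|v|^2\lesssim\eps\|v\|_{X_\mu}^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $n\le2$.} If $n=1$, then $k\le1$ and $a\gtrsim(1+|\tau|)^{2s}$, so \eqref{eq:F} suffices. If $n=2$, write $\omega=e^{i\vartheta}$ and split $v=v_++v_-$ according to the sign of the frequency in $\vartheta$. With $m=\mu-\frac12$,
\[
a\ge|k-\lambda|^{2s}\gtrsim(1+|k-m|+|\tau|)^{2s}.
\]
Hence $\|e^{\mp im\vartheta}v_\pm\|_{H^s(\Cy)}\lesssim\|v\|_{X_\mu}$, and we apply \eqref{eq:F} to these two functions.

\emph{Step 2: decomposition for $n\ge3$.} By monotone convergence we may assume that $w$ is bounded. By duality we must show that $\langle a^{-1}F,F\rangle\lesssim\eps\|g\|_{L^2}^2$, where $F=w^{1/2}g$. The dual form of \eqref{eq:F} is
\begin{equation}\label{eq:Fdual}
\|w^{1/2}g\|_{H^{-s}(\Cy)}^2\lesssim\eps\|g\|_{L^2}^2 .
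\end{equation}

Choose an even Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[-n,n]$ and $\supp\hat\varphi\subset[-1,1]$. Let $\Lambda=k+\frac{n-2}2$, so that $\Lambda^2=-\Delta_{S^{n-1}}+\frac{(n-2)^2}4$. For dyadic $D$ with $1\le D\le\mu$, put
\[
L_D:=\varphi\Big(\frac{\Lambda-\mu}D\Big)+\varphi\Big(\frac{\Lambda+\mu}D\Big),\qquad P_D:=\varphi(\tau/D)L_D .
\]
If $|k-\lambda|\le\mu/2$, there is such a $D$ with $D/2\le|k-\lambda|\le D$, and then $P_D(\tau,k)\ge1$. Consequently
\[
a^{-1}\lesssim(1+k+|\tau|)^{-2s}+\sum_D(\mu D)^{-s}P_D .
\]
The first term is handled by \eqref{eq:Fdual}. It remains to prove
\begin{equation}\label{eq:goal}
\sum_D(\mu D)^{-s}\langle P_DF,F\rangle\lesssim\eps\|g\|_{L^2}^2 .
\end{equation}

The kernel of $\varphi(\tau/D)$ is $O(D)$ and is supported in $|t-t'|\le1/D$. The operator $L_D$ is a superposition of the wave propagators $\cos(r\Lambda)$ with $|r|\le1/D$. By finite speed of propagation, its kernel is supported in $\theta\le1/D$. Summing \eqref{eq:zonal} and \eqref{eq:small} in $k$ gives
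\begin{equation}\label{eq:LD}
|L_D(\omega,\omega')|\lesssim D\mu^{n-2}(1+\mu\theta)^{-\frac{n-2}2},
\qquad\|\one_QL_D\one_{Q'}\|_{L^2\to L^2}\lesssim Dh,
\end{equation}
for sets $Q,Q'$ of diameter $\lesssim h$.

\emph{Step 3: $n=3$ and $s\ge\frac12$.} Since $(1+\mu\theta)^{-1/2}\le(\mu\theta)^{s-1}$, the kernel of $(\mu D)^{-s}P_D$ is $O(D^{2-s}\theta^{s-1})$. For dyadic $h\le\ell\le1$, let
\[
E(\ell,h):=\iint_{|t-t'|\le\ell,\ \theta\le h}|F(t,\omega)||F(t',\omega')| .
\]
Partition $\Cy$ into cells of size comparable to $h$ and diameter at most $h$. Each cell interacts with $O(\ell/h)$ cells in this integral, so $E(\ell,h)\lesssim(\ell/h)E(h,h)$ by Cauchy--Schwarz. Since $s<1$, the left side of \eqref{eq:goal} is bounded by a constant times
\[
\sum_{h\le1}\ \sum_{D\le1/h}D^{2-s}h^{s-1}(Dh)^{-1}E(h,h)
\lesssim\sum_{h\le1}h^{2s-3}E(h,h)\lesssim\big\||F|\big\|_{H^{-s}(\Cy)}^2 .
\]
The last step holds because the kernel of $(1-\Delta_\Cy)^{-s}$ is positive and is $\gtrsim\operatorname{dist}^{2s-3}$ at distances at most $2$. Now apply \eqref{eq:Fdual} to $|g|$.

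\emph{Step 4: $2s<n-2$.} Put $\delta:=\frac{n-2}{2p}<s$. Take a Whitney decomposition about the diagonal, stopped at scale $1/\mu$. It covers $\{\theta\le1/D\}$ by disjoint products $Q\times Q'$, each with a dyadic scale $h\in[1/\mu,1/D]$, with these properties:
\begin{itemize}
\item $Q$ and $Q'$ have diameter $\lesssim h$;
\item $\operatorname{dist}(Q,Q')\gtrsim h$, unless $h<2/\mu$;
\item for each $h$, the sets $Q$ have bounded overlap, and so do the sets $Q'$.
\end{itemize}
By \eqref{eq:LD}, the $L^1\to L^\infty$ norm of $\one_QL_D\one_{Q'}$ is $\lesssim D(\mu/h)^{(n-2)/2}$. Interpolating with the $L^2$ bound gives, for $\frac1{\rho}=\frac12+\frac1{2p}$,
\[
\|\one_QL_D\one_{Q'}\|_{L^{\rho}\to L^{\rho'}}\lesssim Dh^{1-\frac{n-1}p}(\mu h)^{\delta}.
\]
Let $J$ be an interval of length $1/D$. H\"older's inequality and \eqref{eq:M}, applied to subintervals of length $h$, give
\[
\int_J\|F(t)\|_{L^{\rho}(Q)}\,dt
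\le\Big(\int_J\|w(t)\|_{L^p(Q)}\,dt\Big)^{\frac12}\|g\|_{L^2(J\times Q)}
\lesssim\big(\eps D^{-1}h^{\frac{n-1}p-2s}\big)^{\frac12}\|g\|_{L^2(J\times Q)} .
\]
Partition $\R$ into such intervals; only equal or adjacent ones interact. Summing over the intervals and over the pairs $Q\times Q'$ of scale $h$, we see that this scale contributes $\lesssim\eps Dh^{1-2s}(\mu h)^\delta\|g\|_{L^2}^2$ to $\langle P_DF,F\rangle$. The left side of \eqref{eq:goal} is therefore bounded by a constant times
\[
\eps\|g\|_{L^2}^2\sum_{h\ge1/\mu}\ \sum_{D\le1/h}(Dh)^{1-s}(\mu h)^{\delta-s}\lesssim\eps\|g\|_{L^2}^2 .\qedhere
\]
\end{proof}

\section{Flatness and Density Points}\label{sec:flat}

\begin{lemma}\label{lem:flat}
Under the hypotheses of Theorem~\ref{thm:main}, with $B=B_4(0)$, condition \eqref{eq:allweights} holds.
\end{lemma}

\begin{proof}
For $j<0$, Lemma~\ref{lem:cacc} and the equation give
\[
\|\eta_ju\|_{\dot H^s}^2\le\tfrac12\|\eta_ju\|_{\dot H^s}^2+C(1+K)2^{-2sj}\|u\|_{L^2(B_{2^{j+1}})}\|u\|_{L^2(\R^n)} .
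\]
By flatness and \eqref{eq:loc}, $\|\eta_ju\|_{H^s(\Cy)}=O(2^{jN})$ for every $N$ as $j\to-\infty$. Since $|\eta_jf|\le(K+w)|\eta_ju|$, Cauchy--Schwarz and \eqref{eq:F} give the same bound for $\|\eta_jf\|_{H^{-s}(\Cy)}$.

For $j\ge0$, both norms are $\lesssim2^{j(s-n/2)}\|u\|_{H^s(\R^n)}$. This follows from \eqref{eq:loc} and $|\langle\Ds u,\phi\rangle|\le\|u\|_{\dot H^s}\|\phi\|_{\dot H^s}$. Multiply by $2^{-j\beta}$ and sum in $j$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $u$ solve \eqref{eq:main} in a ball $B$ centred at $0$, with $\|V\|_{\mathcal F(B)}\le\frac12$. If $0$ is a point of density one of $\{u=0\}$, then $u$ is flat at $0$.
\end{lemma}

\begin{proof}
Suppose not. Then $r^{-N}\|u\|_{L^2(B_r)}$ is unbounded as $r\to0$, for some integer $N\ge1$. Let $r_j$ maximize this quantity over $r\ge1/j$. Then $r_j\to0$, and the functions $u_j(x):=r_j^{n/2}u(r_jx)/\|u\|_{L^2(B_{r_j})}$ satisfy
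\begin{equation}\label{eq:growth}
\|u_j\|_{L^2(B_1)}=1,\qquad\|u_j\|_{L^2(B_r)}\le r^N\quad(r\ge1).
\end{equation}
For large $j$, they solve \eqref{eq:main} in $B_4$ with potentials satisfying $\|V_j\|_{\mathcal F(B_4)}\le\frac12$. Constants below may depend on $N$, but not on $j$.

Let $\xi\in C_c^\infty(B_5)$ equal $1$ on $B_4$, and put $v_j=\xi u_j$. This sequence is bounded in $L^2(\R^n)$. In $B_2$,
\begin{equation}\label{eq:vj}
\Ds v_j=V_jv_j+h_j,\qquad h_j(x)=c_{n,s}\int\frac{(1-\xi(y))u_j(y)}{|x-y|^{n+2s}}\,dy .
\end{equation}
By \eqref{eq:growth}, the derivatives of $h_j$ of order $N$ are uniformly bounded on $B_2$. Thus $h_j=p_j+O(1)$ there, where $p_j$ is a polynomial of degree less than $N$.

Let $\zeta\in C_c^\infty(B_2)$ be real and equal to $1$ on $B_1$. Test \eqref{eq:vj} with finitely many functions in $C_c^\infty(B_1)$ which are dual to the monomials of degree less than $N$. Using the form bound, we get
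\[
\|p_j\|_{L^\infty(B_2)}\le C(1+\|\zeta v_j\|_{\dot H^s}).
\]
On the other hand, Lemma~\ref{lem:cacc} gives
\[
\|\zeta v_j\|_{\dot H^s}^2\le\tfrac12\|\zeta v_j\|_{\dot H^s}^2+C(1+\|p_j\|_{L^\infty(B_2)}).
\]
So $\zeta v_j$ is bounded in $H^s$. A subsequence of $u_j$ then converges in $L^2(B_1)$ to a function of norm one. But the density hypothesis says that $u_j\to0$ in measure on $B_1$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses are invariant under translation and scaling, so let $B=B_4(0)$. Let $\chi(t)$ be smooth, with values in $[0,1]$, equal to $1$ for $t\le-1$ and to $0$ for $t\ge0$. Put $v=e^{-\mu t}u$, which belongs to $X_\mu$ by Lemma~\ref{lem:flat}. The equation gives
\[
e^{-\mu t}f=\chi|x|^{2s}Vv+(1-\chi)e^{-\mu t}f .
\]
By Cauchy--Schwarz, \eqref{eq:a} and Proposition~\ref{prop:weight},
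\[
\big\|\chi|x|^{2s}Vv\big\|_{X_\mu^*}\lesssim(K\mu^{-s}+\eps_0)\|v\|_{X_\mu}.
\]
The function $(1-\chi)e^{-(\mu-1)t}$ has $C^1$ norm $O(\mu e^\mu)$. Hence, by \eqref{eq:a},
\[
\|(1-\chi)e^{-\mu t}f\|_{X_\mu^*}\lesssim\mu^2e^\mu\|e^{-t}f\|_{H^{-s}(\Cy)} .
\]
Insert both bounds in Proposition~\ref{prop:carl}. If $\eps_0$ is small, depending only on $n,s,p$, and $\mu$ is large, the first term can be absorbed. We obtain
\[
\|e^{-\mu t}u\|_{L^2(\Cy)}\lesssim\|v\|_{X_\mu}\lesssim\mu^2e^\mu\|e^{-t}f\|_{H^{-s}(\Cy)} .
\]
Letting $\mu\to\infty$ shows that $u=0$ for $t<-1$. Then $\Ds u=Vu=0$ there as well, and Lemma~\ref{lem:anti} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Choose a density point of $\{u=0\}$ which is the centre of a ball with $[V]_B\le\eps_0$. Apply Lemma~\ref{lem:density} and then Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lq}]
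For the stated $q$, the H\"older and Sobolev inequalities show that $[V]_B\to0$ as $B$ shrinks to a point. So Theorems~\ref{thm:main} and~\ref{thm:meas} apply. The remaining $q$ are excluded by Theorem~\ref{thm:counter}(a) and (b), proved below, because $L^{n/2s,\infty}(B_1)\subset L^q(B_1)$ for $q<\frac n{2s}$.
\end{proof}

The next deduction is the one used in \cite{GRSU}.

\begin{corollary}\label{cor:cal}
Let $0<s<1$, and let $V_1,V_2$ be as in Theorem~\ref{thm:meas}, for instance bounded. Let $u_i$ solve \eqref{eq:main} in $\Omega$ with potential $V_i$, and assume $u_1\not\equiv0$. If $u_1=u_2$ and $\Ds u_1=\Ds u_2$ on a nonempty open subset of $\R^n\setminus\Omega$, then $V_1=V_2$ almost everywhere in $\Omega$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:anti} gives $u_1\equiv u_2$, so $(V_1-V_2)u_1=0$ in $\Omega$. By Theorem~\ref{thm:meas}, $u_1\ne0$ almost everywhere in $\Omega$.
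\end{proof}

\section{Counterexamples}\label{sec:counter}

In this section $0<s\le1$, and either $2s<n$ or $n=2s=1$. Put $\nu=\frac n2-s$. Let $I$ be convolution with the fundamental solution of $\Ds$, which is $c|x|^{-2\nu}$ if $2s<n$, and $-\pi^{-1}\log|x|$ if $n=2s=1$. Fix a unit vector $e$.

A \emph{source} is a bounded function $G$ with compact support in $\R^n\setminus\{0\}$. The function $IG$ is continuous, and analytic near $0$. Let $M_kG$ be its homogeneous Taylor term of degree $k$ at $0$, and put $R_mG:=IG-\sum_{k<m}M_kG$. For sources supported in a fixed compact set and $m\ge2$,
\begin{equation}\label{eq:Rm}
|R_mG(x)|\le C\|G\|_\infty\min(|x|^m,|x|^{m-1}).
\end{equation}

\subsection{Gluing}
Let $\mathcal P_k$ be the finite-dimensional space of all polynomials $M_kG$.

\begin{lemma}\label{lem:moments}
If $E\subset\R^n\setminus\{0\}$ is compact and has positive measure, then the map $G\mapsto(\int G,M_0G,\dots,M_mG)$ sends $L^\infty(E)$ onto $\mathbb C\times\mathcal P_0\times\dots\times\mathcal P_m$.
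\end{lemma}

\begin{proof}
A linear functional on $\mathcal P_k$ acts on $M_kG$ as $\int\phi_kG$. Here $\phi_k$ is analytic off the origin, has parity $(-1)^k$, and is homogeneous of degree $-2\nu-k$. The only exception is that $\phi_0$ is a multiple of $\log|y|$ when $\nu=0$.

A functional annihilating the image thus gives a relation $c_0+\sum_k\phi_k=0$ almost everywhere on $E$. By analyticity it holds on a component of $\R^n\setminus\{0\}$. The terms scale differently, so each vanishes on that component, and by parity everywhere. Hence the functional is zero.
\end{proof}

An \emph{$m$-block} $(G,E,\Theta)$ consists of a compact set $E\subset\R^n\setminus\{0\}$ of positive measure, a source $G\in L^\infty(E)$, and a number $\Theta>0$, such that
\[
M_mG=0,\qquad\operatorname*{ess\,inf}_E\big(\Theta|R_mG|-|G|\big)>0 .
\]

\begin{proposition}\label{prop:glue}
Suppose there is an $m$-block $(G_m,E_m,\Theta_m)$ for every $m\ge m_0\ge3$. Then there is a solution $u$ as in Theorem~\ref{thm:counter}, with
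\[
|V|\le\sum_{m\ge m_0}\Theta_mr_m^{-2s}\one_{r_mE_m}.
\]
The sets $r_mE_m$ are disjoint, and the $r_m>0$ may be chosen successively, each as small as we please. If the $G_m$ are real, so is $V$.
\end{proposition}

\begin{proof}
We construct sources $F_m$ with $\int F_m=0$ and $u_m:=IF_m=O(|x|^m)$ at the origin, starting from $F_{m_0}=0$.

Given $F_m$, choose $G'\in L^\infty(E_m)$ with $M_mG'=-M_mF_m$. For small $r$, put
\[
G^r:=G_m+r^{1/2}G',\qquad\widetilde G(x):=r^{m-\frac12-2s}G^r(x/r).
\]
By scaling, $M_m\widetilde G=-M_mF_m$. Also $\|\widetilde G\|_\infty$, $\int\widetilde G$ and the polynomials $M_k\widetilde G$ with $k<m$ are all $O(r^{1/2})$. By Lemma~\ref{lem:moments}, there is a source $H$ supported in $\{2\le|x|\le3\}$ with
\[
\|H\|_\infty=O(r^{1/2}),\qquad M_mH=0,\qquad\int(\widetilde G+H)=0,\qquad M_k(\widetilde G+H)=0\quad(k<m).
\]
Set $F_{m+1}:=F_m+\widetilde G+H$. Then $u_{m+1}=O(|x|^{m+1})$, and
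\[
u_{m+1}(x)-u_m(x)=r^{m-\frac12}(R_mG^r)(x/r)+R_mH(x).
\]
By \eqref{eq:Rm}, this difference is $O(r^{1/2}|x|^{m-1})$ on $\R^n$. Moreover, uniformly on $E_m$ as $r\to0$,
\[
r^{\frac12-m}u_{m+1}(rx)\to R_mG_m(x),\qquad r^{\frac12-m+2s}F_{m+1}(rx)\to G_m(x).
\]
We may therefore fix $r=r_m$ so small that all of the following hold.
\begin{itemize}
\item The set $r_mE_m$ lies in $B_{1/m}$ and is disjoint from the earlier sets $r_lE_l$.
\item The function $\Theta_mr_m^{-2s}|u_{m+1}|-|F_{m+1}|$ has a positive essential lower bound $d_m$ on $r_mE_m$.
\item $\|F_{m+1}-F_m\|_\infty\le2^{-m}$ and $|u_{m+1}-u_m|\le2^{-m}|x|^{m-1}$.
\item $\Theta_lr_l^{-2s}|u_{m+1}-u_m|\le2^{-m}d_l$ on $B_1$, for $m_0\le l<m$.
\end{itemize}

Let $F=\lim F_m$ and $u=IF=\lim u_m$. Then $u=O(|x|^N)$ for every $N$. Almost everywhere on $r_mE_m$ we have $u\ne0$ and $|F|\le\Theta_mr_m^{-2s}|u|$, while $F=0$ in the rest of $B_1$. Put $V=F/u$ on $\bigcup r_mE_m$, and $V=0$ elsewhere. Then $\Ds u=F=Vu$ in $B_1$.

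Finally, $F$ is bounded and compactly supported with $\int F=0$, so $\hat u=|\xi|^{-2s}\hat F=O(|\xi|^{1-2s})$. Since $4s<n+2$, it follows that $u\in H^{2s}(\R^n)$. If the $G_m$ are real, all the choices above can be made real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(a) and (b)]
For small $\delta$, let
\[
G=\delta^{-2s}\big(\one_{B_\delta(e)}-2^{m-2s}\one_{B_{2\delta}(2e)}\big),\qquad E=\supp G .
\]
By scaling, $M_mG=0$. Put $A=1$ in case (a) and $A=\log(1/\delta)$ in case (b). On each of the two balls, the potential of the corresponding term of $G$ has modulus $\gtrsim A\delta^{2s}|G|$. The other term and the Taylor polynomial contribute $O_m(\delta^{n-2s})=o(A)$ to $R_mG$. So for sufficiently small $\delta=\delta_m$ we have an $m$-block with $\Theta_m=C\delta_m^{-2s}/A$, where $C$ is independent of $m$.

In case (b), we choose $\delta_m$ so small that $\Theta_m|E_m|\le2^{-m}$. Then $V\in L^1$.

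In case (a), put $\rho_m=r_m\delta_m$ and arrange that $\rho_{m+1}\le\rho_m/2$. On $r_mE_m$, a set of measure $O(\rho_m^n)$, we have $|V|\lesssim\rho_m^{-2s}$. Summing a geometric series gives $|\{|V|>z\}|\lesssim z^{-n/2s}$. We also have $|x|^{2s}|V|\lesssim\Theta_m$ on $r_mE_m$, and this is at most $\gamma(|x|)$ if $r_m$ is small enough.
\end{proof}

\subsection{Blocks of small Kato norm}
Assume now that $2s\le n-3$, and put $d=n-1$. Let $\sigma$ be the probability measure on $\R^d$ proportional to $(1-|\xi|^2)_+^{-s}d\xi$ if $s<1$, and to surface measure on the unit sphere if $s=1$. Its Fourier transform is
\[
b(y)=\mathfrak j(|y|),\qquad\mathfrak j(\rho):=\Gamma(\nu+\tfrac12)(2/\rho)^{\nu-\frac12}J_{\nu-\frac12}(\rho).
\]

\begin{lemma}\label{lem:lattice}
For every $\eps>0$ there are $\kappa>0$, a compact set $S\subset\R^d$ of positive measure, and a real function $\psi$ with $|\psi|\le\one_S$, such that
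\[
|b*\psi|\ge\kappa\ \text{ on }S,\qquad\sup_y\int_S|y-z|^{2s-d}\,dz\le\eps\kappa .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a large integer, and put $q=2\pi\cdot65^{\ell/2}$ and $L=q^{2/s}$. Write $y=(y',y'')\in\R^2\times\R^{d-2}$, and set
\[
S_0:=\big\{y:\ \operatorname{dist}(y',q\Z^2\cap B_L)\le\tfrac1{10},\ |y''|\le\sqrt L\big\}.
\]
Then $|S_0|\approx L^{1+\frac d2-s}$. For $r\ge1$,
\[
|S_0\cap B_r(y)|\lesssim(1+r^2L^{-s})\min(r,\sqrt L)^{d-2}.
\]
Since $2s\le2$ and $2s\le d-2$, this is $\lesssim r^{d-2s}$. Summing over dyadic $r$ gives
\begin{equation}\label{eq:kato0}
\sup_y\int_{S_0}|y-z|^{2s-d}\,dz\lesssim\log L\lesssim\ell .
\end{equation}

The integer $65^\ell$ has $4(\ell+1)^2$ representations as a sum of two squares. So the lattice $\frac{2\pi}q\Z^2$ has that many points $\xi_0$ on the unit circle. The boxes
\[
\big\{\xi:\ |\xi'-\xi_0|\le\tfrac1{10}L^{-1},\ |\xi''|\le\tfrac1{10}L^{-1/2}\big\}
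\]
are disjoint, and each has $\sigma$-measure $\gtrsim L^{s-1-\frac d2}\approx|S_0|^{-1}$. For $\xi$ in such a box and $y\in S_0$, the phase $y\cdot\xi$ lies within $\frac25$ of $2\pi\Z$. Hence $|\widehat{\one_{S_0}}(\xi)|\ge|S_0|/2$, and
\[
\langle b*\one_{S_0},\one_{S_0}\rangle=\int|\widehat{\one_{S_0}}|^2\,d\sigma>2\kappa|S_0|,\qquad\kappa:=c\ell^2,
\]
for a small constant $c>0$.

Now maximize $\langle b*\psi,\psi\rangle-2\kappa\int|\psi|$ over real $\psi$ with $|\psi|\le\one_{S_0}$. The admissible set is weakly compact in $L^2$ and the functional is weakly upper semicontinuous, so a maximizer $\psi$ exists. The maximum is positive, so $\psi\ne0$. Compare $\psi$ with $(1-\epsilon\one_Z)\psi$ for arbitrary measurable $Z$, and let $\epsilon\downarrow0$. This gives $\psi\,(b*\psi)\ge\kappa|\psi|$ almost everywhere. Thus $\psi$ vanishes almost everywhere outside the compact set $S:=\{y\in S_0:|b*\psi(y)|\ge\kappa\}$. By \eqref{eq:kato0}, the lemma follows when $\ell$ is large.
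\end{proof}

\begin{lemma}\label{lem:block}
Let $\eps>0$. For all sufficiently large $m$, there is an $m$-block with
\[
E\subset B_{1/4}(e),\qquad\|I(\Theta\one_E)\|_\infty\lesssim\eps,\qquad\Theta|E|\le m^{-2}.
\]
\end{lemma}

\begin{proof}
Take $\kappa,S,\psi$ from Lemma~\ref{lem:lattice}.

\emph{Step 1: the limiting kernel.} Suppose $G(e^t\omega)=e^{(m-2s)t}g_0(t,\omega)$. The generating function of the Gegenbauer polynomials gives
\[
e^{-mt}R_mG(e^t\omega)=c\iint\mathcal K_m(t-t',\theta)\,g_0(t',\omega')\,dt'd\omega',
\]
where
\[
\mathcal K_m(t,\theta)=e^{-mt}\Big[(1-2e^t\cos\theta+e^{2t})^{-\nu}-\sum_{k<m}C_k^\nu(\cos\theta)e^{kt}\Big].
\]
It also shows that $M_mG=0$ whenever $\int g_0(t,\omega)\,dt=0$ for all $\omega$.

We have $|C_k^\nu(\cos\theta)|\le C_k^\nu(1)\sim k^{2\nu-1}/\Gamma(2\nu)$. By the Mehler--Heine formula \cite[Theorem~8.1.1]{Sz}, $C_k^\nu(\cos(\rho/k))/C_k^\nu(1)\to\mathfrak j(\rho)$ locally uniformly. Passing from Riemann sums to an integral, we find that $m^{-2\nu}\mathcal K_m(t/m,\rho/m)$ tends to
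\[
\mathcal K(t,\rho):=e^{-t}\Big[(t^2+\rho^2)^{-\nu}-\frac1{\Gamma(2\nu)}\int_0^1z^{2\nu-1}\mathfrak j(z\rho)e^{zt}\,dz\Big].
\]
On bounded sets, the error is $o(1)(t^2+\rho^2)^{-\nu}$ uniformly.

For $t<0$, the standard Laplace transform of a Bessel function reads
\[
\int_0^\infty z^{2\nu-1}\mathfrak j(z\rho)e^{zt}\,dz=\Gamma(2\nu)(t^2+\rho^2)^{-\nu}.
\]
Hence $\Gamma(2\nu)\mathcal K=\int_1^\infty z^{2\nu-1}\mathfrak j(z\rho)e^{(z-1)t}dz$ for $t<0$. We integrate by parts in this formula when $t<0$, and in the definition when $t>0$. The result is
\begin{equation}\label{eq:Kasym}
\mathcal K(t,|y|)=-\frac{b(y)}{\Gamma(2\nu)}\,\frac{\one_{|t|>1}}t+\mathcal L(t,y),
\end{equation}
where $\mathcal L$ is real, and is $O(t^{-2})$ for $|t|>1$ and bounded $y$. Since $2\nu<n$, the function $\mathcal L$ is integrable on $\R\times\{|y|\le\rho\}$ for every $\rho$.

\emph{Step 2: a source whose potential does not vanish.} Define $\chi$ on $[-1,1]$ by
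\[
\chi(\cos\phi)=\sin2\phi+i\sin3\phi,\qquad0\le\phi\le\pi,
\]
and extend it by zero. It is H\"older continuous and $\int\chi=0$. By the classical formula for Chebyshev polynomials, its Hilbert transform $\mathcal H\chi=\frac1\pi\,\mathrm{p.v.}\frac1t*\chi$ satisfies
\[
\mathcal H\chi(\cos\phi)=\cos2\phi+i\cos3\phi .
\]
For real $\alpha,\beta$, the function $Z=\alpha\chi+\beta\mathcal H\chi$ obeys
\[
\sin3\phi\,\Re Z-\sin2\phi\,\Im Z=\beta\sin\phi .
\]
Since $|\sin k\phi|\le k\sin\phi$, it follows that
\begin{equation}\label{eq:Z}
|\alpha\chi+\beta\mathcal H\chi|\ge|\beta|/4\qquad\text{on }[-1,1].
\end{equation}

Put $g(t,y)=\chi(t/T)\psi(y)$, and let $\mathcal K*g$ be its convolution on $\R\times\R^d$ with $\mathcal K(t,|y|)$. By \eqref{eq:Kasym}, as $T\to\infty$,
\[
(\mathcal K*g)(Tt,y)\to\alpha(y)\chi(t)-\frac\pi{\Gamma(2\nu)}(b*\psi)(y)\,\mathcal H\chi(t)
\]
uniformly on $[-1,1]\times S$. Here $\alpha(y)=\iint\mathcal L(t',y-y')\psi(y')\,dt'dy'$ is real. By \eqref{eq:Z}, we can fix $T$ so that
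\begin{equation}\label{eq:lower}
|\mathcal K*g|\gtrsim\kappa\qquad\text{on }[-T,T]\times S .
\end{equation}

\emph{Step 3: the block.} Let $\exp_e:\R^d\to S^{n-1}$ be the exponential map at $e$. For large $m$, use the coordinates $x=e^{t/m}\exp_e(y/m)$. Let $E$ be the image of $[-T,T]\times S$, and define on $E$
\[
G(x):=m^{2s}|x|^{m-2s}g(t,y).
\]
Then $M_mG=0$, because $\int\chi=0$. On $E$, distances equal $(1+o(1))/m$ times the Euclidean distances in $(t,y)$, and the volume element is $(1+o(1))m^{-n}dt\,dy$. Since $2s-n=-2\nu$, Step 1 gives
\[
|x|^{-m}R_mG(x)=c\,(\mathcal K*g)(t,y)+o(1)
\]
uniformly on $E$ as $m\to\infty$. By \eqref{eq:lower}, we obtain an $m$-block with $\Theta=Cm^{2s}/\kappa$, where $C$ depends only on $n$ and $s$.

For $x\in E$ with coordinates $(t,y)$,
\[
I(\Theta\one_E)(x)\lesssim\frac1\kappa\int_S\int_\R\big((t-t')^2+|y-z|^2\big)^{-\nu}dt'\,dz
\lesssim\frac1\kappa\int_S|y-z|^{2s-d}dz\le\eps .
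\]
The same bound holds for all $x$, by comparison with a nearest point of $E$. Finally, $\Theta|E|\le C_\eps m^{2s-n}\le m^{-2}$ for large $m$, and $E$ shrinks to $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}(c)]
Apply Lemma~\ref{lem:block} with $\eps$ tending to zero slowly. We obtain blocks for all $m\ge m_0$ with
\[
E_m\subset B_{1/4}(e),\qquad\eps_m:=\|I(\Theta_m\one_{E_m})\|_\infty\to0,\qquad\Theta_m|E_m|\le m^{-2}.
\]
Apply Proposition~\ref{prop:glue} with $r_{m+1}\le r_m/4$, so that the balls $r_mB_{1/2}(e)$ are disjoint. The potential $I(\Theta_mr_m^{-2s}\one_{r_mE_m})$ is at most $\eps_m$ everywhere, and is $O(m^{-2})$ outside $r_mB_{1/2}(e)$. Therefore
\[
\Big\|I\sum_{m\ge N}\Theta_mr_m^{-2s}\one_{r_mE_m}\Big\|_\infty\le\sup_{m\ge N}\eps_m+O(1/N)\longrightarrow0\qquad(N\to\infty).
\]
The sum over $m<N$ is a bounded function, so $V$ lies in the Kato class. By Schur's test, $\|V\|_{\mathcal F(B_r)}\le\|I(|V|\one_{B_r})\|_\infty\to0$ as $r\to0$.
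\end{proof}

\end{document}
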